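# Near-perfect phylogeny from one minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ points of $\{0,1\}^d$, on which no coordinate is constant, have a minimum Steiner tree of cost $d+q$. Awasthi, Blum, Morgenstern and Sheffet gave a randomized polynomial-time algorithm that finds a tree of cost $d+O(q^2)$, and asked whether $d+O(q)$ is possible. We give a short, self-contained proof of their theorem that also answers this question. Project each point onto the subcube spanned by the points before it, and take a minimum spanning tree of the points and their projections. This tree costs at most $d+4q$.

## 1. The problem and the result

Identify the vertices of the hypercube $\{0,1\}^d$ with the subsets of $[d]=\{1,\dots,d\}$, and write $\operatorname{dist}$ for Hamming distance. Each edge of the hypercube *flips* one coordinate.

Let $C=\{x_1,\dots,x_n\}$ be a set of vertices, called *terminals*. A *Steiner tree*, or *phylogeny*, for $C$ is a subtree $T$ of the hypercube that contains $C$. Its cost $|T|$ is its number of edges.

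As in [2], coordinates that are constant on $C$ are discarded in advance. Every Steiner tree then flips every coordinate at least once, so the minimum cost is $d+q$ for some integer $q\ge 0$.

### Previous results

Finding a minimum Steiner tree in the hypercube is NP-hard (Foulds and Graham [6]). The case $q=0$, called perfect phylogeny, is solvable in linear time (Gusfield [7]). In general, an optimal tree can be found in time $2^{O(q)}\operatorname{poly}(n,d)$ (Blelloch et al. [3], Sridhar et al. [10]).

The Steiner tree algorithm of Byrka et al. [4], implemented on the hypercube as in Alon et al. [1], gives cost at most $1.39(d+q)$. This bound allows an excess over $d$ that is proportional to $d$, however small $q$ is.

Awasthi, Blum, Morgenstern and Sheffet [2, Theorem 1] proved that a randomized $\operatorname{poly}(n,d,q)$-time algorithm finds a tree of cost $d+O(q^2)$ with probability at least $1/2$. They asked whether this can be improved to $d+o(q^2)$, or even to $d+O(q)$. Theirs is the additive guarantee listed in the later literature review of Mahapatra, Narayanan and Narayanaswamy [9]. I know of no earlier improvement of it, and of no other proof.

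### What is new

**Theorem.** *There is a deterministic algorithm, running in time $O(n^2d+nd^2)$, that finds a Steiner tree for $C$ of cost at most $d+4q$. The algorithm does not need to know $q$.*

Since $4q\le 4q^2$ for every integer $q\ge0$, this contains the theorem of [2] at full strength. It also removes the randomness and gives the linear bound asked for there. The proof consists of the two lemmas in Section 3, and it uses no result from the phylogeny literature.

## 2. The algorithm

Order the terminals arbitrarily. Taking the symmetric difference with $x_1$ is an automorphism of the hypercube, so we may assume that $x_1=\varnothing$.

1. For $k=2,\dots,n$, let
$$y_k=x_k\cap(x_1\cup\dots\cup x_{k-1}).$$
2. Compute a minimum spanning tree $M$, under Hamming distance, of the set
$$Z=\{x_1,\dots,x_n,\,y_2,\dots,y_n\}.$$
3. Replace each edge of $M$ by a shortest path in the hypercube, and output a spanning tree of the union of these paths.

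The output is a Steiner tree for $C$, and its cost is at most the weight $w(M)$ of $M$.

## 3. The proof

Fix an optimal Steiner tree $T$, so that $|T|=d+q$. Let $T_k$ be the smallest subtree of $T$ containing $x_1,\dots,x_k$. Let $P_1$ be the single vertex $x_1$. For $k\ge2$, let $P_k$ be the path in $T$ from $x_k$ to $T_{k-1}$, and let $t_k$ be the vertex at which it reaches $T_{k-1}$. (If $x_k$ already lies in $T_{k-1}$, then $t_k=x_k$ and $P_k$ has no edges.) Thus
$$T_k=P_1\cup\dots\cup P_k,$$
and the paths $P_1,\dots,P_n$ are edge-disjoint.

The point $y_k$ is the algorithm's guess for the attachment point $t_k$. We show that the guesses have total error at most $q$, and that each unit of error costs at most three edges.

**Lemma 1.** $\displaystyle\sum_{k=2}^n \operatorname{dist}(y_k,t_k)\le q.$

*Proof.* Fix a coordinate $i$, and let $m_i$ be the number of edges of $T$ that flip it. Call an index $k\ge 2$ *wrong* if $y_k$ and $t_k$ differ in coordinate $i$. Since $\sum_i(m_i-1)=q$, it suffices to show that at most $m_i-1$ indices are wrong.

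Let $a$ be the least index with $i\in x_a$, and let $b$ be the least index such that some edge of $P_b$ flips $i$. The tree $T_a$ joins $\varnothing$ to $x_a$, so $b$ exists and $2\le b\le a$. We make two observations.

- *If $k\ne a$ is wrong, then some edge of $P_k$ flips $i$.* For $k\neq a$, the sets $y_k$ and $x_k$ agree in coordinate $i$. So the two ends $x_k$ and $t_k$ of $P_k$ differ in it.
- *The index $b$ is not wrong.* The tree $T_{b-1}$ contains $\varnothing$ and never flips $i$, so none of its vertices contains $i$. These vertices include $t_b$ and $x_1,\dots,x_{b-1}$. Hence $i\notin t_b$ and $i\notin y_b$.

As the paths are edge-disjoint, the number of wrong indices other than $a$ is therefore at most the number of edges of $T$ outside $P_b$ that flip $i$.

If $b=a$, there are at most $m_i-1$ such edges, and $a$ is not wrong, so we are done.

If $b<a$, then neither end of $P_b$ contains $i$, so $P_b$ flips $i$ at least twice. Allowing for $a$, at most $(m_i-2)+1=m_i-1$ indices are wrong. ∎

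**Lemma 2.** $\displaystyle w(M)\le |T|+3\sum_{k=2}^n \operatorname{dist}(y_k,t_k).$

*Proof.* For each $k\ge2$, the vertex $t_k$ lies in $T_{k-1}$, so we can choose an index $p(k)<k$ with $t_k\in P_{p(k)}$. Start with the walks $W_j=P_j$ for $j=1,\dots,n$. For each $k\ge 2$, make two changes, using shortest paths:

- extend $W_k$ from its end $t_k$ to $y_k$;
- insert into $W_{p(k)}$, at a visit to $t_k$, a round trip $t_k\to y_k\to t_k$.

The resulting walks have total length at most $|T|+3\sum_k\operatorname{dist}(y_k,t_k)$.

Along each walk, list the visits to points of $Z$ in order, and join consecutive points of the list by an edge. This gives a graph $G$ on $Z$. By the triangle inequality, the weight of $G$ is at most the total length of the walks.

The points of $Z$ on any one walk lie in a single component of $G$. For $k\ge2$, the walk $W_k$ shares the point $y_k$ with the earlier walk $W_{p(k)}$. By induction on $k$, all the walks therefore give the same component. Every point of $Z$ lies on some walk, so $G$ is connected. Hence $w(M)$ is at most the weight of $G$. ∎

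*Proof of the Theorem.* By the two lemmas, the output costs at most
$$w(M)\le(d+q)+3q=d+4q.$$
Step 1 takes time $O(nd)$, by maintaining the running union. Since $|Z|<2n$, Step 2 takes time $O(n^2d)$ with Prim's algorithm. In Step 3, the paths have $O(nd)$ vertices of $d$ bits each. Identifying repeated vertices by radix sort and extracting a spanning tree takes time $O(nd^2)$. ∎

## 4. Remarks

**Comparison with the original proof.** The algorithm of [2] is recursive. It removes leaves and splits the instance along random coordinates, while maintaining a partition that is consistent with an optimal tree. Its analysis needs structural facts about optimal trees, a bound on the number of splits, and a bound on the probability of a bad split. It also needs a separate treatment of large classes of coordinates that define the same cut. The proof above needs none of these steps. It does not even use the optimality of $T$, only that $|T|=d+q$.

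**Sources of the ideas.** Adding approximate Steiner points and then taking minimum spanning trees already occurs in the base case of [2]. Growing a phylogeny one terminal at a time goes back at least to Farris [5]. Charging the displacement of internal vertices to edge-disjoint paths that end at terminals is in the spirit of the lifted alignments of Wang, Jiang and Lawler [11]. Shortcutting walks is the standard way to compare spanning trees with Steiner trees; see, for example, [8]. The new ingredient is Lemma 1: the projections $y_k$ approximate all the attachment points at once, with total error at most $q$.

**The constant 4 in the bound on $w(M)$ is sharp.** Write sets as strings of digits, and take $d=8$ with
$$x_1=\varnothing,\qquad x_2=1238,\qquad x_3=1458,\qquad x_4=146,\qquad x_5=127.$$
The four paths
$$(\varnothing,1,12,123,1238),\qquad(1,14,145,1458),\qquad(14,146),\qquad(12,127)$$
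form a Steiner tree of cost $9$, so $q\le1$. The algorithm computes $y_2=\varnothing$, $y_3=18$, $y_4=14$ and $y_5=12$, so $|Z|=8$. The only pairs in $Z$ at distance $1$ are $\{14,146\}$ and $\{12,127\}$. Hence $w(M)\ge 2\cdot1+5\cdot2=12\ge d+4q$, and equality holds.

**Weighted coordinates.** Suppose that flipping coordinate $i$ costs $c_i>0$, and put $D=\sum_i c_i$. Lemma 1 is proved one coordinate at a time, and the proof of Lemma 2 works for any positive edge lengths. So the same algorithm, run with weighted Hamming distance, returns a tree of cost at most $D+4(\mathrm{OPT}-D)$, where $\mathrm{OPT}$ is the minimum weighted cost.

## References

1. N. Alon, B. Chor, F. Pardi and A. Rapoport. Approximate maximum parsimony and ancestral maximum likelihood. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 7 (2010), 183–187.
2. P. Awasthi, A. Blum, J. Morgenstern and O. Sheffet. Additive approximation for near-perfect phylogeny construction. *APPROX–RANDOM 2012*, LNCS 7408, 25–36. arXiv:1206.3334.
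3. G. E. Blelloch, K. Dhamdhere, E. Halperin, R. Ravi, R. Schwartz and S. Sridhar. Fixed parameter tractability of binary near-perfect phylogenetic tree reconstruction. *ICALP 2006*, 667–678.
4. J. Byrka, F. Grandoni, T. Rothvoß and L. Sanità. An improved LP-based approximation for Steiner tree. *STOC 2010*, 583–592.
5. J. S. Farris. Methods for computing Wagner trees. *Systematic Zoology* 19 (1970), 83–92.
6. L. R. Foulds and R. L. Graham. The Steiner problem in phylogeny is NP-complete. *Adv. Appl. Math.* 3 (1982), 43–49.
7. D. Gusfield. Efficient algorithms for inferring evolutionary trees. *Networks* 21 (1991), 19–28.
8. L. Kou, G. Markowsky and L. Berman. A fast algorithm for Steiner trees. *Acta Informatica* 15 (1981), 141–145.
9. S. Mahapatra, M. Narayanan and N. S. Narayanaswamy. Parameterized algorithms for the Steiner arborescence problem on a hypercube. arXiv:2110.02830.
10. S. Sridhar, K. Dhamdhere, G. E. Blelloch, E. Halperin, R. Ravi and R. Schwartz. Algorithms for efficient near-perfect phylogenetic tree reconstruction in theory and practice. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 4 (2007), 561–571.
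11. L. Wang, T. Jiang and E. L. Lawler. Approximation algorithms for tree alignment with a given phylogeny. *Algorithmica* 16 (1996), 302–315.
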